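\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\FT}{\mathbb{F}T}
\newcommand{\FTD}{\mathbb{F}T^{\Delta}}
\newcommand{\DD}{D^{\Delta}}
\newcommand{\ED}{\mathcal{E}^{\Delta}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Out}{\mathrm{Out}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Res}{\mathrm{Res}}
\newcommand{\Inf}{\mathrm{Inf}}
\newcommand{\Def}{\mathrm{Def}}
\newcommand{\Iso}{\mathrm{Iso}}

\title{A short proof of the decomposition of the\\
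diagonal $p$-permutation functor $\FTD$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $k$ and $\FF$ be algebraically closed fields of characteristic $p>0$ and
$0$, respectively. Bouc and Y{\i}lmaz proved that the diagonal
$p$-permutation functor $\FTD$ of $p$-permutation modules is a direct sum of
simple functors, one for each isomorphism class of finite $p$-groups equipped
with a $p'$-automorphism, and they computed the evaluations of these summands.
We derive their theorem from two short lemmas, without any formula for the
primitive idempotents or for the Brauer quotients of a tensor product of
bimodules. The same two lemmas lead to the structure of the essential algebras
and to the semisimplicity of the whole functor category.
\end{abstract}

\section{Introduction}

Fix a prime $p$, and algebraically closed fields $k$ of characteristic $p$ and
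$\FF$ of characteristic~$0$. Diagonal $p$-permutation functors are the linear
representations of a category of finite groups whose morphisms come from
$p$-permutation bimodules with twisted diagonal vertices. They were introduced
by Bouc and Y{\i}lmaz \cite{BY20}, following Ducellier \cite{D}. The basic
example is the functor $\FTD$, whose value at $G$ is the algebra $\FT(G)$ of
$p$-permutation $kG$-modules. The main theorem of \cite{BY20} decomposes it
into explicit simple functors indexed by $\DD$-pairs.

The proof in \cite{BY20} uses M\"obius function formulas for the primitive
idempotents of $\FT(G)$, and the computation in \cite{D} of their deflations
and of their products with idempotent bimodules. A second approach is through
the later theorem that all diagonal $p$-permutation functors over $\FF$ are
semisimple \cite{BY22}. It rests on a character formula deduced from the
description, by Boltje and Perepelitsky \cite{BP}, of the Brauer quotients of
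a tensor product of bimodules. More general coefficient rings are treated in
\cite{BY24}, with the induction theorems of Boltje--K\"ulshammer and Artin,
and in \cite{BBY}, by an equivalence with functors on a quotient of a new
biset category.

We give a proof which needs none of these tools. It uses the classical
description of $\FT(G)$ as an algebra of functions, the basic properties of
the Brauer quotient, and two lemmas. To each $\DD$-pair we attach an
idempotent endomorphism of every finite group. These idempotents commute with
all morphisms, because the two projections of a twisted diagonal subgroup are
isomorphic (Lemma~\ref{central}). They factor through a single group, because
a central $p'$-subgroup splits every module into eigenspaces
(Lemma~\ref{factor}). The first lemma decomposes $\FTD$, and the second shows
that the summands are simple (Theorem~\ref{main}). The subfunctor lattice and
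the evaluations follow at once. Section~\ref{secessential}, which is not
needed for this, recovers the essential algebras of \cite{BY20} and the
semisimplicity theorem of \cite{BY22}.

The theorems are thus those of Bouc and Y{\i}lmaz, and several ingredients
also have earlier sources. The bimodules $\wt{V}$ below are used in
\cite{D,BY20} to show that subfunctors are ideals, on the model of Bouc's
study of the Burnside functor \cite{B96}. For the splitting of functor
categories by central idempotents, see \cite{BR}. Lemma~\ref{central} is
equivalent to one implication of \cite[Theorem~3.7]{BY22}, and the remark on
projections is \cite[Lemma~3.3(i)]{BY22}. The simplification is that the
formal Lemma~\ref{tilde} can replace the character formula. In
Lemma~\ref{factor}, the use of a permutation module is the usual device of
Dress induction, and the factorization through a quotient group is due to
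Ducellier \cite[Proposition~4.1.2]{D}. A simplified version is obtained in
\cite[Section~3]{BY24} by computing a tensor product of induced bimodules.
Here it is read off from an eigenspace decomposition.

\section{Preliminaries}

Groups are finite, and modules over group algebras are finite dimensional. We
embed the roots of unity of $k$ in $\FF^\times$, so that Brauer characters
have values in $\FF$.

A \emph{$p$-permutation} $kG$-module is a direct summand of a permutation
module. We write $T(G)$ for the Grothendieck ring of these modules under
$\oplus$ and $\otimes_k$, and $\FT(G)=\FF\otimes_{\mathbb Z}T(G)$. A
\emph{pair} $(P,s)$ of $G$ consists of a $p$-subgroup $P$ and a $p'$-element
$s\in N_G(P)$. For a $p$-permutation module $M$, let $M(P,s)$ be the value at
$s$ of the Brauer character of
\[
M[P]=M^P\Big/\sum_{Q<P}\mathrm{Tr}_Q^P(M^Q).
\]
We quote two standard results.

\begin{prop}[{\cite[Proposition 2.18 and Corollary 2.19]{BT}}]\label{species}
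Sending $M$ to the function $(P,s)\mapsto M(P,s)$ identifies $\FT(G)$ with the
algebra of conjugation invariant $\FF$-valued functions on the pairs of $G$.
\end{prop}

One may equally take $s$ in $N_G(P)/P$, since the conjugacy classes are the
same by the Schur--Zassenhaus theorem. The primitive idempotents of $\FT(G)$
are the characteristic functions $F^G_{P,s}$ of the classes of pairs.

\begin{prop}[{\cite[Sections 1 and 3]{Br}}]\label{broue}
Let $M$ be a $p$-permutation $kG$-module and $P$ a $p$-subgroup of $G$. Then
$M$ has a $P$-stable basis, and $\sum_{Q<P}\mathrm{Tr}_Q^P(M^Q)$ is spanned by
the sums of the $P$-orbits of size greater than $1$ in any such basis. If $M$
is indecomposable, then $M[P]\neq0$ if and only if $P$ lies in a vertex
of~$M$.
\end{prop}

For a finite $G$-set $\Omega$, a homomorphism $f:G\to H$ and $y\in\FT(H)$, the
first assertion gives
\begin{equation}\label{values}
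(k\Omega)(P,s)=|\Omega^{P\gen{s}}|,\qquad
(f^*y)(P,s)=y\big(f(P),f(s)\big),
\end{equation}
where $f^*$ is restriction along $f$. For the second formula, note that $P$
and $f(P)$ have the same orbits on an $f(P)$-stable basis.

We regard a $(kH,kG)$-bimodule as a $k(H\times G)$-module by
$(h,g)x=hxg^{-1}$. A subgroup $R\leqslant H\times G$ is \emph{twisted
diagonal} if both projections $p_1$ and $p_2$ are injective on $R$, and we
then call any pair $(R,r)$ \emph{diagonal}. A $p$-permutation bimodule $X$ is
\emph{diagonal} if its indecomposable summands have twisted diagonal vertices.
As $X(R,1)=\dim_kX[R]$, Proposition~\ref{broue} shows that this holds exactly
when the function $X$ vanishes outside the diagonal pairs. So the diagonal
bimodules span an ideal $\FTD(H,G)$ of $\FT(H\times G)$, all of whose elements
vanish outside the diagonal pairs.

The spaces $\FTD(H,G)$ are the morphisms from $G$ to $H$ in a category
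$\FF pp_k^\Delta$, with composition $Y\circ X=Y\otimes_{kH}X$. We keep the dot
for the pointwise product. The \emph{diagonal $p$-permutation functors} are
the $\FF$-linear functors from this category to vector spaces. The functor
$\FTD$ has value $\FT(G)$ at $G$, and $X$ acts on it by $X\otimes_{kG}-$.

If the kernel of $f:G\to H$ is a $p'$-group, then the $p$-subgroups of the
graph of $f$ are twisted diagonal. By \eqref{values}, $kH$ is then diagonal,
both as a $(kH,kG)$-bimodule and as a $(kG,kH)$-bimodule. Hence our category
contains induction $\Ind$, restriction $\Res$, transport $\Iso(f)$ along an
isomorphism, and inflation $\Inf$ and deflation (coinvariants) $\Def$ for
normal $p'$-subgroups.

For $b\in\FT(G)$, put $\wt{b}=p_1^*b\cdot kG\in\FTD(G,G)$.

\begin{lemma}\label{tilde}
For $a\in\FT(H)$, $b\in\FT(G)$ and $X\in\FTD(H,G)$, we have
\[
\wt{a}\circ X=p_1^*a\cdot X\qquad\text{and}\qquad
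X\circ\wt{b}=p_2^*b\cdot X.
\]
The map $b\mapsto\wt{b}$ is a unital algebra homomorphism, and $\wt{b}$ acts
on $\FT(G)$ as multiplication by~$b$.
\end{lemma}

\begin{proof}
By linearity we may work with modules. For a $kG$-module $V$, the bimodule
$\wt{V}$ is $V\otimes_kkG$, with $g(v\otimes z)g'=gv\otimes gzg'$. Thus
$\wt{V}\otimes_{kG}M\cong V\otimes_kM$, naturally in the $kG$-module $M$. This
gives every assertion except the second formula. As a left module, $\wt{V}$ is
free on a basis of $V\otimes1$, so
\[
V\otimes_kX\longrightarrow X\otimes_{kG}\wt{V},\qquad
v\otimes x\longmapsto x\otimes(v\otimes1)
\]
is bijective. It commutes with $(h,g)\in H\times G$, because
$hxg^{-1}\otimes(gv\otimes1)=hx\otimes(v\otimes g^{-1})$.
\end{proof}

\section{$\DD$-pairs}

\begin{definition}
A \emph{$\DD$-pair} $(L,u)$ is a $p$-group $L$ with an automorphism $u$ of
order prime to $p$. An isomorphism $(L,u)\to(L',u')$ is a group isomorphism
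$\phi:L\to L'$ with $\phi u=u'\phi$. We call an isomorphism class of
$\DD$-pairs a \emph{type}. For each type $c$ we choose a representative
$(L,u)$ and set $\Gamma_c=L\rtimes\gen{u}$. The \emph{type of a pair} $(P,s)$
of a group is the class of $P$ equipped with conjugation by $s$.
\end{definition}

In \cite{BY20}, two pairs are isomorphic when some isomorphism
$L\rtimes\gen{u}\to L'\rtimes\gen{u'}$ sends $u$ to a conjugate of $u'$. This
is the same relation: compose with an inner automorphism and restrict to $L$.
The type of $(P,s)$ is written $(\tilde P,\tilde s)$ there.

Suppose that $(P,s)$ is a pair of $G$ of type $c$, by means of $\phi:P\to L$.
Then $xs^i\mapsto\phi(x)u^i$ induces an isomorphism
\begin{equation}\label{quotient}
P\gen{s}/C_{\gen{s}}(P)\cong\Gamma_c.
\end{equation}
So $|G|\geqslant|\Gamma_c|$, and in case of equality some isomorphism
$G\to\Gamma_c$ sends $(P,s)$ to $(L,u)$. In particular, $\Aut(\Gamma_c)$ is
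transitive on the pairs of $\Gamma_c$ of type $c$.

Let $\eps_c^G\in\FT(G)$ be the characteristic function of the pairs of type
$c$. For fixed $G$ these are orthogonal idempotents, almost all zero, with
sum~$1$.

\begin{lemma}\label{central}
For every type $c$ and every $X\in\FTD(H,G)$, we have
\[
\wt{\eps_c^H}\circ X=\eps_c^{H\times G}\cdot X=X\circ\wt{\eps_c^G}.
\]
\end{lemma}

\begin{proof}
Let $(R,r)$ be a diagonal pair. For $i=1,2$, the isomorphism $p_i:R\to p_i(R)$
shows that $(R,r)$ and $(p_i(R),p_i(r))$ have the same type. By
\eqref{values}, the functions $p_1^*\eps_c^H$, $\eps_c^{H\times G}$ and
$p_2^*\eps_c^G$ therefore agree wherever $X$ is nonzero. Multiply by $X$ and
apply Lemma~\ref{tilde}.
\end{proof}

\begin{lemma}\label{factor}
For every type $c$ and every group $G$, we can write
$\wt{\eps_c^G}=\sum_iX_i\circ Y_i$ with $X_i\in\FTD(G,\Gamma_c)$ and
$Y_i\in\FTD(\Gamma_c,G)$.
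\end{lemma}

\begin{proof}
The finite sums of this form make up an ideal $J$ of the endomorphism algebra
of $G$. It suffices to show that $\wt{F^G_{P,s}}\in J$ for each pair $(P,s)$
of type $c$. Put $D=P\gen{s}$ and $N=C_{\gen{s}}(P)$.

Since $N$ embeds in the cyclic $p'$-group $D/P$, each homomorphism
$N\to k^\times$ extends to $D$. Let $\Lambda$ contain one extension of each,
and let $k_\lambda$ be the one-dimensional $kD$-module given by $\lambda$. As
$N$ is a central $p'$-subgroup of $D$, every $kD$-module $M$ is the direct
sum, over $\lambda\in\Lambda$, of its submodules
\[
\{m\in M: nm=\lambda(n)m\text{ for all }n\in N\}\;\cong\;
k_\lambda\otimes_k\Inf_{D/N}^D\Def_{D/N}^D(k_{\lambda^{-1}}\otimes_kM).
\]
For a $kG$-module $M$, we also have
$k[G/D]\otimes_kM\cong\Ind_D^G\Res_D^GM$. All these isomorphisms are natural
in $M$, so for $M=kG$ they respect the right action of $G$. They give
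\[
\wt{k[G/D]}=\sum_{\lambda\in\Lambda}
\big(\Ind_D^G\circ\wt{k_\lambda}\circ\Inf_{D/N}^D\big)\circ
\big(\Def_{D/N}^D\circ\wt{k_{\lambda^{-1}}}\circ\Res_D^G\big).
\]
This lies in $J$, because $D/N\cong\Gamma_c$ by \eqref{quotient}. Finally
$F^G_{P,s}\cdot k[G/D]=|N_G(D):D|\,F^G_{P,s}$ by \eqref{values}, so
$\wt{F^G_{P,s}}\in J$.
\end{proof}

\section{The functor $\FTD$}

We first recall how simple functors are named \cite{B96}. If $V$ is a simple
module for the endomorphism algebra $A=\FTD(G,G)$, then the functor
$\FTD(-,G)\otimes_AV$ has a unique simple quotient, denoted by $S_{G,V}$. The
\emph{essential algebra} $\ED(G)$ is the quotient of $A$ by the span of the
morphisms factoring through groups of order less than $|G|$. A \emph{minimal
group} of a functor is a group of least order at which it is nonzero.

For a type $c$, set
\[
\be_c(G)=\eps_c^G\cdot\FT(G)=\bigoplus_{(P,s)}\FF F^G_{P,s}
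\qquad\text{and}\qquad W_c=\be_c(\Gamma_c),
\]
where $(P,s)$ runs over the conjugacy classes of pairs of $G$ of type $c$.

\begin{theorem}\label{main}
\begin{enumerate}[(i)]
\item The $\be_c$ are pairwise non-isomorphic subfunctors of $\FTD$, and
\[
\FTD=\bigoplus_c\be_c,
\]
where $c$ runs over the isomorphism classes of $\DD$-pairs.
\item Each $\be_c$ is simple.
\item Up to isomorphism, $\Gamma_c$ is the only minimal group of $\be_c$. The
space $W_c$ is a simple $\ED(\Gamma_c)$-module, and
$\be_c\cong S_{\Gamma_c,W_c}$.
\end{enumerate}
\end{theorem}

\begin{proof}
(i) By Lemma~\ref{central}, the projections $x\mapsto\eps_c^G\cdot x$ commute
with all morphisms. So their images are subfunctors, with direct sum $\FTD$.
The morphism $\wt{\eps_c^{\Gamma_c}}$ acts as the identity on $W_c\neq0$, and
as zero on $\be_d(\Gamma_c)$ for $d\neq c$. Hence $\be_c\not\cong\be_d$.

(ii) Let $A=\FTD(\Gamma_c,\Gamma_c)$. By Lemma~\ref{tilde}, a nonzero
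$A$-submodule of $W_c$ is an ideal of $\FT(\Gamma_c)$, so it contains some
$F^{\Gamma_c}_{P,s}$ of type $c$. It then contains all of them, since the
morphisms $\Iso(\phi)$, for $\phi\in\Aut(\Gamma_c)$, permute them
transitively. Thus $W_c$ is a simple $A$-module.

Now let $S$ be a subfunctor of $\be_c$, so that $S(\Gamma_c)$ is $0$ or $W_c$.
By Lemma~\ref{factor}, each $x\in\be_c(G)$ satisfies
\[
x=\sum_iX_i(Y_ix),\qquad\text{with } Y_ix\in W_c.
\]
If $S(\Gamma_c)=W_c$, this shows that $x\in S(G)$, so $S=\be_c$. If
$S(\Gamma_c)=0$ and $x\in S(G)$, then every $Y_ix$ is zero, so $S=0$.

(iii) The first assertion follows from \eqref{quotient}. It implies that the
morphisms factoring through smaller groups annihilate $W_c$, which is
therefore a simple $\ED(\Gamma_c)$-module. The map
$\FTD(-,\Gamma_c)\otimes_AW_c\to\be_c$ sending $X\otimes w$ to $Xw$ is
nonzero. So $\be_c$ is the simple quotient $S_{\Gamma_c,W_c}$.
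\end{proof}

Being simple, $\be_c$ is generated by any one idempotent $F^G_{P,s}$ of type
$c$. It is therefore the functor called $\be_{P,s}$ in \cite{BY20}.

\begin{corollary}
The map $\mathcal{C}\mapsto\bigoplus_{c\in\mathcal{C}}\be_c$ is an isomorphism
from the lattice of sets of types to the lattice of subfunctors of $\FTD$. In
particular, every simple subquotient of $\FTD$ is isomorphic to
$S_{\Gamma_c,W_c}$ for a unique $c$.
\end{corollary}

\begin{proof}
A subfunctor $S$ is stable under multiplication by each $\eps_c^G$. So
$S=\bigoplus_c(S\cap\be_c)$, and each term is $0$ or $\be_c$.
\end{proof}

\begin{corollary}
For every group $G$, the dimension of $S_{\Gamma_c,W_c}(G)$ is the number of
conjugacy classes of pairs of $G$ of type $c$. For the trivial type,
$S_{1,\FF}$ is isomorphic to the subfunctor $G\mapsto\FF K_0(kG)$ of $\FTD$
spanned by the projective modules. In particular, $\dim_\FF S_{1,\FF}(G)$ is
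the number of isomorphism classes of simple $kG$-modules.
\end{corollary}

\begin{proof}
The first assertion follows from the definition of $\be_c(G)$. If $c$ is the
type of $(1,1)$, then $\be_c$ is generated by $k\in\FT(1)$, so $\be_c(G)$ is
spanned by the diagonal $(kG,k)$-bimodules. These are the projective
$kG$-modules, because the only twisted diagonal subgroup of $G\times1$ is
trivial.
\end{proof}

\section{The essential algebra}\label{secessential}

Let $(L,u)$ be a $\DD$-pair, let $n$ be the order of $u$, and let
$G=L\rtimes\gen{u}$. Write $\Phi_n$ for the $n$-th cyclotomic polynomial.
Sending $z$ to a faithful character $G/L\to\FF^\times$ identifies
$\FF[z]/(\Phi_n)$ with the algebra of functions on the generators of the
cyclic group $G/L$. In this way $\Out(G)$ acts on $\FF[z]/(\Phi_n)$.

\begin{theorem}[{\cite[Theorem 3.3]{BY20}}]\label{essential}
We have $\ED(G)\neq0$ if and only if $G\cong L\rtimes\gen{u}$ for some
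$\DD$-pair $(L,u)$. If so, and if $u$ has order $n$, then
\[
\ED(G)\cong\big(\FF[z]/(\Phi_n)\big)\rtimes\Out(G).
\]
\end{theorem}

\begin{proof}
Write $A=\FTD(G,G)$ and $\ED(G)=A/I$. Call a pair of $G$ or of $G\times G$
\emph{full} if its type $c$ satisfies $|\Gamma_c|=|G|$. Let $\eps\in\FT(G)$ be
the characteristic function of the full pairs. Since $\eps_c^H=0$ when
$|H|<|\Gamma_c|$, Lemma~\ref{central} shows that $\wt\eps$ is a central
idempotent of $A$ which annihilates $I$. By Lemma~\ref{factor},
$1-\wt\eps\in I$. Hence $\ED(G)\cong\wt\eps A$. This is nonzero exactly when
$\eps\neq0$, that is, when $G\cong\Gamma_c$ for some $c$.

Now let $G=L\rtimes\gen{u}$. By the Schur--Zassenhaus theorem, each
$p'$-element $s$ of $G$ is conjugate to the unique power of $u$ in $sL$. So
the pairs $(L,v)$, for the generators $v$ of $\gen{u}$, represent the classes
of full pairs of $G$ without repetition. Thus
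$B=\eps\cdot\FT(G)$ is isomorphic to $\FF[z]/(\Phi_n)$, compatibly with the
action of $\Out(G)$.

For $\phi\in\Aut(G)$, put $\Delta_\phi=\{(\phi(g),g):g\in G\}$. The morphism
$\Iso(\phi)=k[(G\times G)/\Delta_\phi]$ is multiplicative in $\phi$, and
depends only on the class $\bar\phi\in\Out(G)$. Transport along $\phi$
commutes with tensor products, so
$\Iso(\phi)\circ\wt{b}=\wt{{}^\phi b}\circ\Iso(\phi)$, where
${}^\phi b=(\phi^{-1})^*b$. We obtain an algebra homomorphism
\[
\theta:B\rtimes\Out(G)\longrightarrow\wt\eps A,\qquad
b\,\bar\phi\longmapsto\wt{b}\circ\Iso(\phi).
\]

By Lemma~\ref{central}, the elements of $\wt\eps A$ vanish outside the full
diagonal pairs of $G\times G$. Let $(R,r)$ be such a pair. Both of its
projections are full, so $|R|=|L|$, the element $r$ has order $n$, and
$R\gen{r}$ maps onto both factors. Hence $R\gen{r}=\Delta_\psi$ for a unique
$\psi\in\Aut(G)$. The pair $(R,r)$ is determined by $\psi$ and by its first
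projection $(L,t)$, and every automorphism occurs with every full pair
$(L,t)$. Conjugation by $(h,g)$ replaces $(t,\psi)$ by
$(hth^{-1},i_h\psi i_g^{-1})$, where $i_g$ denotes conjugation by $g$. The
classes of full diagonal pairs are therefore indexed by the couples
$(v,\bar\phi)$, with $v$ a generator of $\gen{u}$ and $\bar\phi\in\Out(G)$.

By Lemma~\ref{tilde} and \eqref{values}, the value of
$\theta(F^G_{L,v}\,\bar\phi)$ at $(R,r)$ is
\[
F^G_{L,v}(L,t)\cdot\big|\big((G\times G)/\Delta_\phi\big)^{\Delta_\psi}\big|.
\]
It is nonzero exactly when $t$ is conjugate to $v$ and $\bar\psi=\bar\phi$. So
$\theta(F^G_{L,v}\,\bar\phi)$ is a nonzero multiple of the characteristic
function of the class indexed by $(v,\bar\phi)$. Thus $\theta$ sends a basis
to a basis.
\end{proof}

\begin{corollary}[{see \cite[Corollary 6.15]{BY22}}]
Every diagonal $p$-permutation functor over $\FF$ is semisimple.
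\end{corollary}

\begin{proof}
By Lemma~\ref{central}, a functor $S$ is the direct sum of its subfunctors
$S_c:G\mapsto\wt{\eps_c^G}\,S(G)$. By Lemma~\ref{factor}, every subfunctor of
$S_c$ is generated by its value at $\Gamma_c$. Conversely, every submodule of
$S_c(\Gamma_c)$ is the value at $\Gamma_c$ of the subfunctor it generates. So
$S_c$ and $S_c(\Gamma_c)$ have isomorphic lattices of subobjects. Since $S_c$
vanishes on smaller groups, $S_c(\Gamma_c)$ is a module for $\ED(\Gamma_c)$.
By Theorem~\ref{essential}, this is the skew group algebra of a finite group
over a product of copies of $\FF$, which is semisimple by Maschke's theorem.
\end{proof}

\begin{thebibliography}{00}

\bibitem{BBY} Boltje R., Bouc S., Y{\i}lmaz D., ``The $\DD$-pair biset
category'', arXiv:2608.11780, 2026.

\bibitem{BP} Boltje R., Perepelitsky P., ``$p$-permutation equivalences
between blocks of group algebras'', arXiv:2007.09253, 2020.

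\bibitem{B96} Bouc S., ``Foncteurs d'ensembles munis d'une double action'',
\textit{J. Algebra} 183(3): 664--736, 1996.

\bibitem{BR} Bouc S., Romero N., ``The center of a Green biset functor'',
arXiv:1902.06245, 2019.

\bibitem{BT} Bouc S., Th\'evenaz J., ``The primitive idempotents of the
$p$-permutation ring'', \textit{J. Algebra} 323(10): 2905--2915, 2010.

\bibitem{BY20} Bouc S., Y{\i}lmaz D., ``Diagonal $p$-permutation functors'',
arXiv:1907.12877, 2019.

\bibitem{BY22} Bouc S., Y{\i}lmaz D., ``Diagonal $p$-permutation functors,
semisimplicity, and functorial equivalence of blocks'', arXiv:2201.12645,
2022.

\bibitem{BY24} Bouc S., Y{\i}lmaz D., ``Diagonal $p$-permutation functors in
characteristic $p$'', arXiv:2411.05700, 2024.

\bibitem{Br} Brou\'e M., ``On Scott modules and $p$-permutation modules: an
approach through the Brauer morphism'', \textit{Proc. Amer. Math. Soc.}
93(3): 401--408, 1985.

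\bibitem{D} Ducellier M., ``Foncteurs de $p$-permutation'', PhD thesis,
Universit\'e de Picardie Jules Verne, 2015.

\end{thebibliography}

\end{document}
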